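\documentclass[preprint,3p]{elsarticle}
\usepackage{amssymb,amsmath,mathtools,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{remark}{Remark}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newproof{proof}{Proof}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\R{\mathrel{\mathcal{R}}}
\def\nil{\mathbf{0}}
\def\succs{\boldsymbol{\omega}}
\def\sgn{\mathsf{sgn}}
\def\gap{\mathsf{gap}}
\def\dist{\mathsf{dist}}
\def\tick{\mathtt{tick}}
\def\round{\mathtt{round}}
\def\win{\mathtt{win}}
\def\PBox{=^{p}_{\Box}}
\def\CBox{=^{\Delta}_{\Box}}
\def\XBox{=^{\D}_{\Box}}
\def\PDiamond{=^{p}_{\Diamond}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wtr}[1]{\xRightarrow{#1}}

\begin{document}
\begin{frontmatter}
\title{A simulation characterization of probabilistic fair testing}
\author{Claude}
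\date{Autonomous unpublished manuscript}
\begin{abstract}
Fair testing compares processes by their chance of remaining able to succeed.
For randomized CCS, Chen, Fu, Long and Wu identified fair testing equivalence with a contextual equivalence, the box equivalence, and placed it strictly between weak bisimilarity and may equivalence.
In this paper the box equivalence is characterized exactly, by a simulation that refers to neither observers nor contexts.
The characterization puts no restriction on state spaces, branching or divergence, and it also determines the fair testing distance.
As an application, the complexity of the equivalence is settled: it is $\Pi^0_3$-complete on finite-state processes and $\Pi^1_1$-complete in general.
In particular, finite-state observers do not suffice even for finite-state processes.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Testing theory, which goes back to De Nicola and Hennessy~\cite{DH}, identifies two processes when no observer can tell them apart.
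Its fair variant~\cite{BRV,NC} asks that success remain reachable whatever the system has done so far.
Such a definition quantifies over all observers, so one looks for a characterization in terms of the transitions of the two processes alone.
For classical fair testing this was achieved by Rensink and Vogler~\cite{RV}, who used tree failures and proved decidability for finite-state systems.
Coupled simulation, introduced by Parrow and Sj\"odin~\cite{PS}, gives a simpler condition that is sufficient but not necessary.

When nondeterminism is combined with probability, characterizations are known for may and must testing.
Deng, van Glabbeek, Hennessy and Morgan showed that these correspond to simulation and failure simulation, first for recursion-free processes~\cite{DGHM08} and then for finite-state, finitely branching ones~\cite{DGHM09}.
Lynch, Segala and Vaandrager~\cite{LSV} obtained a related result for trace distributions.

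Fair testing was brought to the randomized CCS model (RCCS) by Chen, Fu, Long and Wu~\cite{CFLW}.
Their main theorem identifies fair equivalence with the \emph{box equivalence} $\PBox$, which they locate strictly between weak bisimilarity and may equivalence.
Both descriptions of $\PBox$ quantify over all environments, and its decision problem is left open.
They also show that fair and must testing agree on recursion-free pCSP, where \cite{DGHM08} therefore applies.
We know of no earlier characterization that covers recursive processes, even finite-state ones.

We give such a characterization for all RCCS processes.
It has the form of a coupled simulation: a state $s$ is simulated by a distribution $\theta$, and $\theta$ must in turn be \emph{coupled} to $s$.
The difficulty is to find the right coupling.
Requiring that $\theta$ silently reach something that $s$ simulates is too strong, as the classical theory already shows.
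We define the coupling inductively, by a rule that exchanges the roles of the two sides and may be applied again and again.
To cover infinite state spaces we close the distribution-based semantics of~\cite{CFLW} under limits.
The completeness proof rests on convex separation, which was used for probabilistic testing in~\cite{DGMZ}.
Its new ingredient is an infinite observer, assembled from separating functionals, that can always be restarted.

\paragraph{Contributions}
We prove the following.
\begin{enumerate}
\item We introduce \emph{box simulations} and show that they are sound and complete for $\PBox$ on all RCCS distributions.
More generally, for every $\varepsilon\ge0$ they decide when no observer makes one fair testing outcome exceed another by more than $\varepsilon$ (Theorem~\ref{thm:main}).
This supplies, for fair testing, the metric characterization proposed as future work in~\cite{CFLW}.
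\item We show that $\PBox$ is $\Pi^0_3$-complete on finite-state processes, and that the lower bound holds for every testing context.
On arbitrary processes $\PBox$ is $\Pi^1_1$-complete (Theorem~\ref{thm:complexity}).
\item We deduce that finite-state observers are too weak for finite-state processes, in contrast to may testing, and that observers with rational probabilities are too weak in general (Corollary~\ref{cor:observers}).
\end{enumerate}

\paragraph{Organization}
Section~\ref{sec:prelim} recalls RCCS and the box equivalence.
Section~\ref{sec:tools} prepares the semantic tools.
The characterization is established in Section~\ref{sec:sim} and applied to complexity in Section~\ref{sec:complexity}.
Section~\ref{sec:conclusion} closes with open questions.
Proofs of the technical lemmas are in the appendices.

\section{Revisiting probabilistic fair testing}\label{sec:prelim}

\subsection{The RCCS model}

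A \emph{probabilistic labeled transition system} (pLTS) has countably many states and transitions $s\tr{\alpha}\rho$.
Here $\rho$ is a finitely supported distribution over states, and $\alpha$ is either $\tau$ or a visible label $\ell$ with complement $\overline\ell$.
We put $\overline\tau=\tau$ and write $\delta_s$ for a Dirac distribution.
The terms of RCCS~\cite{Fu,CFLW} are
\[
T::=\nil\ \Big|\ X\ \Big|\ \sum_{i\in I}\alpha_i.T_i\ \Big|\ \bigoplus_{i\in I}p_i\tau.T_i\ \Big|\ T\mid T\ \Big|\ (L)T\ \Big|\ \mu X.T,
\]
where $I$ is finite and the $p_i\in(0,1)$ are real numbers with sum $1$.
The term $\bigoplus_i p_i\tau.T_i$ has one $\tau$-transition, to $\sum_i p_i\delta_{T_i}$.
The other operators behave as in CCS.
Recursion may be unguarded and is unfolded by textual substitution, as in~\cite{CFLW}.
The processes reachable from a given process form a pLTS with finitely many labels.

For finitely supported measures $x,y$ we write $x\rightsquigarrow y$ if $y$ arises from $x$ in finitely many steps, each of which replaces a part $c\delta_s$ of the current measure by $c\rho$ for some $s\tr\tau\rho$.
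A function $h$ on states is extended by $h(x):=\sum_s x(s)h(s)$.

\subsection{Box equivalence}

An \emph{observer} is a state of a pLTS $T$ that may also use the special action $\omega$.
It is \emph{successful} if it has an $\omega$-transition, as $\succs:=\omega.\nil$ does.
An \emph{RCCS observer} is one given by an RCCS term.

For a pLTS $S$, the composition $S\mid T$ has states $(s,t)$.
Its $\tau$-transitions lead to $\rho\times\delta_t$ if $s\tr\tau\rho$, to $\delta_s\times\sigma$ if $t\tr\tau\sigma$, and to $\rho\times\sigma$ if $s\tr\ell\rho$ and $t\tr{\overline\ell}\sigma$.
Let $1_\omega$ indicate the pairs whose observer is successful.
We write $M$ and $F$ for the may and fair characteristics $\chi^{\mathsf{may}}_\omega$ and $\chi^{\mathsf{fair}}_\omega$ of~\cite{CFLW}:
\[
M(x):=\sup\{1_\omega(y):x\rightsquigarrow y\},\qquad F(x):=\inf\{M(y):x\rightsquigarrow y\}.
\]
We abbreviate $F(\mu\times\delta_t)$ to $F(\mu,t)$, and similarly for states and for $M$.

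A \emph{testing context} $\D$ is a set of RCCS distributions that contains the Dirac distributions of all CCS processes and is closed under composition, localization and renaming.
The box equivalence $\XBox$ is the largest relation that is closed under localization and under composition with members of $\D$, and that preserves the fair characteristic of the predicate ``can perform a visible action''.
The largest context gives $\PBox$ and the smallest gives $\CBox$.
The diamond equivalence $\PDiamond$ is defined likewise from the may characteristic.
We use these relations only through the following result.

\begin{theorem}[{\cite[Theorem 17]{CFLW}}]\label{thm:source}
We have $\mu\XBox\nu$ if and only if $F(\mu\times o)=F(\nu\times o)$ for every $o$ obtained from a member of $\D$ by renaming a channel to $\omega$.
The analogous statement holds for the diamond equivalence and $M$.
\end{theorem}

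Since $F$ is linear (Lemma~\ref{lem:envelope}), $\mu\PBox\nu$ means that $F(\mu,O)=F(\nu,O)$ for all RCCS observers $O$.

\section{Envelopes, limit measures and infinite observers}\label{sec:tools}

The lemmas of this section are proved in \ref{app:tools}.

\subsection{The characteristics as envelopes}

A function $g$ from the states of a pLTS to $(-\infty,+\infty]$ is \emph{superharmonic} if $g(z)\ge g(\rho)$ whenever $z\tr\tau\rho$.
The \emph{envelope} of a bounded function $h$ is $h^*:=\sup_n h_n$, where
\begin{equation}\label{eq:iteration}
h_0:=h,\qquad h_{n+1}(z):=\max\Big\{h(z),\ \sup_{z\tr\tau\rho}h_n(\rho)\Big\}.
\end{equation}
Throughout, $\sup\emptyset=-\infty$.
The map $h\mapsto h^*$ is monotone and commutes with adding constants.
The next lemma is the familiar description of optimal stopping values.

\begin{lemma}\label{lem:envelope}
The envelope $h^*$ is the least superharmonic function above $h$, and $h^*(x)=\sup\{h(y):x\rightsquigarrow y\}$.
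In particular, $M=1_\omega^*$ and $-F=(-M)^*$.
\end{lemma}

We write $\vee$ and $\wedge$ for pointwise maximum and minimum, and define
\[
\langle\tau\rangle h:=h,\qquad (\langle\ell\rangle h)(z):=\sup_{z\tr\ell\rho}h(\rho),\qquad h\triangleright_\alpha g:=(\langle\alpha\rangle h\vee g)^*.
\]

\subsection{Closing the semantics under limits}

A \emph{limit measure} on a pLTS $Z$ is a finite, nonnegative, finitely additive measure $x$ defined on all sets of states.
Equivalently, it is a positive linear functional $h\mapsto h(x)$ on bounded functions.
Its mass is $|x|$.
We use the weakest topology that makes every map $x\mapsto h(x)$ continuous.
By the Banach--Alaoglu theorem, each set $\{x:|x|\le N\}$ is compact.
If $Z$ is finite, limit measures are just nonnegative vectors.

Let $\Rightarrow$ be the topological closure of $\rightsquigarrow$.
Between limit measures, let $\tr\ell$ be the closure of the set of pairs of finite sums $(\sum_i c_i\delta_{z_i},\sum_i c_i\rho_i)$ with $c_i\ge0$ and $z_i\tr\ell\rho_i$.
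Both relations preserve mass and are closed under nonnegative linear combinations.
We write $x\wtr\tau y$ for $x\Rightarrow y$, and $x\wtr\ell y$ if $x\tr\ell x'\Rightarrow y$ for some $x'$.
An \emph{$\alpha$-split} of $x$ is a tuple $(k,y_1,\dots,y_n)$ such that $x\Rightarrow k+q$ and $q\wtr\alpha y_1+\dots+y_n$ for some $q$.

\begin{lemma}\label{lem:limit}
Let $x$ be a limit measure and let $g,h,h_1,\dots,h_n$ be bounded.
\begin{enumerate}
\item $\max\{h(y):x\Rightarrow y\}=h^*(x)$.
\item If $x\tr\ell y$ and $g\ge\langle\ell\rangle h$, then $g(x)\ge h(y)$.
\item The $\alpha$-splits $(k,y_1,\dots,y_n)$ of $x$ form a compact convex set, and one of them satisfies
\[
g(k)+\sum_i h_i(y_i)\ \ge\ \big((h_1\vee\dots\vee h_n)^*\triangleright_\alpha g\big)(x).
\]
\end{enumerate}
\end{lemma}

We also use the minimax theorem of Fan~\cite{Fan} in the following form.
If $C$ is a nonempty compact convex set and $\mathcal F$ is a nonempty convex family of continuous affine functions on $C$, then
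\begin{equation}\label{eq:minimax}
\max_{x\in C}\inf_{f\in\mathcal F}f(x)=\inf_{f\in\mathcal F}\max_{x\in C}f(x).
\end{equation}
It is enough that $\mathcal F$ be closed under midpoints, because dyadic combinations approximate any convex combination uniformly on $C$.

\subsection{Infinite observers as RCCS terms}

A state is \emph{inert} if it has exactly one transition and that transition is labeled $\tau$.

\begin{lemma}\label{lem:inert}
Let $N$ be a set of inert states that contains no infinite path, and let $\widehat z$ be the distribution of the first state outside $N$ reached from $z$.
Delete $N$ and replace each target $\rho$ by $\sum_z\rho(z)\widehat z$.
Then the values of $M$ and $F$ at $z$ equal their values at $\widehat z$ in the new pLTS.
This holds for processes and for observers.
\end{lemma}

A \emph{shape} is an expression $\nil$, $\sum_i\alpha_i.X_i$ or $\frac12\tau.X_1\oplus\frac12\tau.X_2$, where $\alpha_i=\omega$ is allowed for observers.
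Fix finitely many shapes, with at most $r$ variables each.
A \emph{tree} assigns one of these shapes to each integer $n\ge1$.
The node $n$ behaves as its shape with the node $rn+i$ in place of $X_i$, and the root is $1$.
The assignment need not be computable.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item From a program for a computable tree one can compute an RCCS term with the same values of $M$ and $F$ in every composition.
It is a CCS term if the probabilistic shape is not used.
\item For every tree observer $t$ and every $\eta>0$ there is an RCCS observer $O$ such that $|F(s,t)-F(s,O)|\le\eta$ for all processes $s$.
\end{enumerate}
\end{lemma}

The proof uses the known encoding of registers in CCS (see~\cite{BGZ}).
For the second statement it stores the tree in the digits of one probability, an idea used for quantum amplitudes in~\cite{ADH}.

\begin{remark}\label{rem:scope}
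The register encoding depends on substitution being textual, so that a localization can capture a channel; see~\cite{GSV} on this point.
Only Lemma~\ref{lem:tree} uses this feature directly.
The equivalence of statements 1 and 2 in Theorem~\ref{thm:main} does not need that lemma and is independent of the syntax.
\end{remark}

\section{Simulation characterization of the box equivalence}\label{sec:sim}

In this section $S$ is any pLTS with finitely many labels, and $\mu,\nu$ are finitely supported distributions over $S$.
For RCCS distributions, take the processes reachable from their supports.
The proofs of Lemmas~\ref{lem:separation}--\ref{lem:realize} are in \ref{app:sim}.

\subsection{Box simulation}

Let $Z=S^+\uplus S^-$ consist of two disjoint copies of $S$.
A limit measure $\theta$ on $S$ has copies $\theta^+$ and $\theta^-$, and $s^+,s^-$ also denote the corresponding Dirac measures.
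Let $\sgn$ be $1$ on $S^+$ and $-1$ on $S^-$.

A \emph{position} is a pair $p=(x,e)$ of a limit measure on $Z$ and a real number, its \emph{slack}.
Positions are added and scaled componentwise.
Transitions act on $x$ and keep $e$.
For bounded $h$ we put $h(p):=h(x)+e$.
Informally, the position $(\theta^-+\gamma^+,e)$ stands for the claim that $F(\theta,t)\le M(\gamma,t)+e$ for every observer $t$.

\begin{definition}[Simulation]
Let $\K$ be a set of positions and let $\R$ relate states of $S$ to positions.
A position $p$ \emph{matches} $(\alpha,\rho)$ via $\R$ if
\[
p\Rightarrow k+q\quad\text{and}\quad q\wtr\alpha\sum_{s'}\rho(s')\,p_{s'}
\]
for some $k\in\K$, some position $q$, and positions $p_{s'}$ with $s'\R p_{s'}$ for all $s'$ in the support of $\rho$.
The relation $\R$ is a \emph{simulation modulo $\K$} if $s\R p$ and $s\tr\alpha\rho$ imply that $p$ matches $(\alpha,\rho)$ via $\R$.
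It is a \emph{$\K$-probe} if, in addition, $s\R p$ implies $p\in\K$ and $\sgn(p)\ge1$.
\end{definition}

Thus a position may leave behind a part $k$ whose claim is already established, and the rest must follow the move.

\begin{definition}[Coupling cone]
The \emph{coupling cone} is the least topologically closed set $\K$ of positions that is closed under nonnegative linear combinations and satisfies the following rules.
\begin{itemize}
\item[(K1)] $(x,e)\in\K$ whenever $e\ge x(S^-)$.
\item[(K2)] If $p\Rightarrow p'$ and $p'\in\K$, then $p\in\K$.
\item[(K3)] If $s\R(x,e)$ for some $\K$-probe $\R$, then $(x+s^-,e)\in\K$.
\end{itemize}
\end{definition}

The premises are monotone in $\K$, so the intersection of all sets with these properties has them too.
From now on $\K$ is this least set.
Rule (K3) is the exchange of roles: the fair characteristic of $s$ is at most its may characteristic, and the latter is bounded by simulating $s$.

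\begin{definition}[Box simulation]
A \emph{box simulation} is a simulation $\R$ modulo $\K$ such that $s\R(x,e)$ implies $(x+s^+,e)\in\K$.
We write $\mu\sqsubseteq_\varepsilon\nu$ if $(\mu^-,\varepsilon)$ matches $(\tau,\nu)$ via some box simulation.
\end{definition}

These definitions mention only the transitions of $S$.

\begin{theorem}[Simulation characterization]\label{thm:main}
For every $\varepsilon\ge0$ the following are equivalent.
\begin{enumerate}
\item $\mu\sqsubseteq_\varepsilon\nu$.
\item $F(\mu,t)\le F(\nu,t)+\varepsilon$ for every observer $t$.
\item $F(\mu,O)\le F(\nu,O)+\varepsilon$ for every RCCS observer $O$.
\end{enumerate}
In particular, two RCCS distributions satisfy $\mu\PBox\nu$ if and only if $\mu\sqsubseteq_0\nu$ and $\nu\sqsubseteq_0\mu$.
\end{theorem}

\subsection{Soundness}

An observer $t$ defines a function $v_t$ on $Z$ by
\[
v_t(s^+):=M(s,t),\qquad v_t(s^-):=-F(s,t).
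\]
By Lemma~\ref{lem:envelope}, $(z,t)\mapsto v_t(z)$ is superharmonic on $Z\mid T$.
Note that $v_\nil=0$ and $v_{\succs}=\sgn$.

\begin{lemma}[Soundness]\label{lem:sound}
For every observer $t$ and every $p\in\K$ we have $v_t(p)\ge0$.
Moreover, $\mu\sqsubseteq_\varepsilon\nu$ implies $F(\mu,t)\le F(\nu,t)+\varepsilon$.
\end{lemma}

\begin{proof}
Let $\K'$ be the set of positions $p$ with $v_t(p)\ge0$ for all $t$.
Let $\R$ be a simulation modulo $\K'$, and put $h(s,t):=\inf\{v_t(p):s\R p\}$.
In both uses below $h\ge-1$.
We claim that $h$ is then superharmonic on $S\mid T$.

Let $s\R p$, and write $v_\sigma:=\sum_{t'}\sigma(t')v_{t'}$.
If $t\tr\tau\sigma$, then $v_t(p)\ge v_\sigma(p)\ge h(s,\sigma)$.
For the other transitions we have $s\tr\alpha\rho$, where either $\alpha=\tau$ and $\sigma=\delta_t$, or $\alpha=\ell$ and $t\tr{\overline\ell}\sigma$.
In both cases $v_t\ge\langle\alpha\rangle v_\sigma$.
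Applying Lemma~\ref{lem:limit}(1,2) to a match gives
\begin{equation}\label{eq:match}
v_t(p)\ \ge\ v_t(k)+v_t(q)\ \ge\ \sum_{s'}\rho(s')v_\sigma(p_{s'})\ \ge\ h(\rho,\sigma).
\end{equation}
Taking the infimum over $p$ proves the claim.

The set $\K'$ is a closed convex cone that satisfies (K1) and (K2).
If $\R$ is a $\K'$-probe, then $h\ge0$.
Also $h(s,t)\ge1$ when $t$ is successful, because then $v_t\ge\sgn$.
Hence $h\ge1_\omega^*=M\ge F$, which gives (K3) for $\K'$.
So $\K\subseteq\K'$.

If $\R$ is a box simulation, it follows that $h\ge-M$, and hence $h\ge(-M)^*=-F$.
Now \eqref{eq:match} with $p=(\mu^-,\varepsilon)$ and $(\alpha,\rho)=(\tau,\nu)$ yields $\varepsilon-F(\mu,t)\ge-F(\nu,t)$.
\qed
\end{proof}

For $\varepsilon=0$ the definition reduces to the shape of a coupled simulation.

\begin{corollary}\label{cor:coupled}
We have $\mu\sqsubseteq_0\nu$ if and only if there is a relation $\R$ between states and limit measures of mass $1$ on $S$ such that $\mu\Rightarrow\wtr\tau\sum_s\nu(s)\theta_s$ with $s\R\theta_s$, and such that $s\R\theta$ implies:
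\begin{enumerate}
\item if $s\tr\alpha\rho$, then $\theta\Rightarrow\wtr\alpha\sum_{s'}\rho(s')\theta_{s'}$ with $s'\R\theta_{s'}$;
\item $(\theta^-+s^+,0)\in\K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Such a relation gives a box simulation in which always $k=0$.
Conversely, let $(\theta^-,0)$ with $|\theta|=1$ match $(\alpha,\rho)$ via a box simulation.
The measures of $k$ and of the $p_{s'}$ live on $S^-$.
By Lemma~\ref{lem:sound} for $t=\nil$, their slacks are nonnegative, so they all vanish.
By the same lemma for $t=\succs$, $k$ has mass $0$ and each $p_{s'}$ has mass at most $1$.
Mass is preserved, so each $p_{s'}$ has mass exactly $1$.
We may therefore restrict the box simulation to positions of this form.
\qed
\end{proof}

Two conventions help in using the rules.
First, given a state $U$, the \emph{price} $\pi(s)$ is the least $e$ such that $(s^-+U^+,e)\in\K$.
It exists and lies in $[0,1]$, by closedness, (K1) and Lemma~\ref{lem:sound}.
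For a distribution $\theta$ and $N>0$,
\begin{equation}\label{eq:price}
(N\theta^-+(N+1)U^+,\,e)\in\K\quad\text{whenever } e\ge N\pi(\theta).
\end{equation}
If $s$ is $\nil$ or $U$, the probe consisting of the pairs $(s',(U^+,0))$ with $s'\in\{\nil,U\}$ shows $\pi(s)=0$, provided that all transitions of $U$ are self-loops.
This will always be the case.

Second, call a position \emph{spare} if it equals $k+(0,1)$ with $k\in\K$.
Relating every state to every spare position gives a probe: any move is matched by leaving $k$ behind, and $\sgn(k)\ge0$ by Lemma~\ref{lem:sound}.
We include these pairs in our probes without further mention.

\begin{example}\label{ex:restart}
Let $U:=\mu X.a.X$ and $I:=\mu X.(a.X+a.b+a)$.
The process $I$ has no silent move, and $U$ cannot simulate its trace $ab$.
So the usual coupling condition fails.
Nevertheless $d:=\pi(I)$ is $0$.

Suppose $d>0$, put $N:=1/d$, and relate $I$ to $(NI^-+(N+1)U^+,1)$.
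This position is in $\K$ by \eqref{eq:price}.
It answers each move of $I$ by using $I\tr a\delta_\nil$, after which it is spare.
Hence we have a probe, and (K3) gives $(N+1)d\le1=Nd$, a contradiction.
The relation $\{(U,\delta_I)\}$ now shows $I\sqsubseteq_0U$ by Corollary~\ref{cor:coupled}.
\end{example}

\begin{example}
Let $U$ be as above, and let $C_n$ have silent moves to $C_{n+1}$ and to the process $a^n$ that performs $a$ exactly $n$ times.
No distribution over the processes $a^n$ can perform $a$ forever.
However, every cluster point $\theta$ of the sequence $(\delta_{a^n})_n$ has an $a$-transition to a cluster point, and $\delta_{C_0}\Rightarrow\theta$.
The probe that relates each $a^n$ to $(U^+,0)$, together with closedness of $\K$, gives $(\theta^-+U^+,0)\in\K$.
Thus $C_0\sqsubseteq_0U$.
This is why limit measures are needed.
\end{example}

\subsection{Completeness}

A \emph{valuation} is a bounded superharmonic function on $Z$.
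Define
\[
G:=\{v+\eta:\ \eta>0,\ v\text{ is a valuation with }v(p)\ge0\text{ for all }p\in\K\}.
\]
This set is nonempty and convex.
By (K1), its members are at least $0$ on $S^+$ and at least $-1$ on $S^-$.

\begin{lemma}\label{lem:separation}
$\K=\{p:v(p)\ge0\text{ for all }v\in G\}$.
\end{lemma}

The aim is to turn each $v\in G$ into an observer $t$ with $v_t\le v$.
We first build finite observers with holes.
The \emph{schemes} over a set $H$ of valuations are given by
\[
\varphi::=\succs\ \big|\ [v]\ \big|\ \varphi\oplus\varphi\ \big|\ \overline\alpha.\varphi+\tau.\varphi,
\]
where $v\in H$, $\alpha$ is $\tau$ or a label of $S$, and $\oplus$ is a fair probabilistic choice.
Table~\ref{tab:schemes} assigns to each scheme a valuation $V_\varphi$ and two functions $M_\varphi,B_\varphi$ on $S$.
Once the holes are filled, $V_\varphi$ will be an upper bound for $v_t$, while $M_\varphi$ and $B_\varphi$ will be lower bounds for $M$ and $-F$.

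\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
 & $\succs$ & $[v]$ & $\varphi\oplus\psi$ & $\overline\alpha.\varphi+\tau.\psi$\\
\midrule
$V$ & $\sgn$ & $v$ & $\frac12(V_\varphi+V_\psi)$ & $V_\varphi\triangleright_\alpha V_\psi$\\
$M$ & $1$ & $0$ & $\frac12(M_\varphi+M_\psi)$ & $M_\varphi\triangleright_\alpha M_\psi$\\
$B$ & $-1$ & $s\mapsto-v(s^+)$ & $\frac12(B_\varphi+B_\psi)$ & $B_\varphi\triangleright_\alpha B_\psi$\\
\bottomrule
\end{tabular}
\caption{The three interpretations of a scheme.}\label{tab:schemes}
\end{table}

For $r\in\{M,B\}$, write $s\R_r p$ if $V_\varphi(p)\ge r_\varphi(s)$ for all schemes $\varphi$ over $G$.

\begin{lemma}\label{lem:duality}
The relation $\R_M$ is a $\K$-probe and $\R_B$ is a box simulation.
If $V_\varphi(p)\ge B_\varphi(\nu)$ for all schemes $\varphi$ over $G$, then $p$ matches $(\tau,\nu)$ via $\R_B$.
\end{lemma}

\begin{definition}[Self-supporting set]
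A set $H$ of valuations \emph{supports} $v$ if for every $s\in S$ there is a scheme $\varphi$ over $H$ with
\[
V_\varphi\le v\quad\text{and}\quad M_\varphi(s)\ge-v(s^-).
\]
It is \emph{self-supporting} if each of its members is nonnegative on $S^+$ and is supported by $H$.
\end{definition}

The valuation $v$ promises each state $s$ the success probability $-v(s^-)$.
A supporting scheme keeps the promise to $s$, and the inequality $V_\varphi\le v$ says that the promises to all other states survive the attempt.
Rule (K3) provides exactly this.

\begin{lemma}\label{lem:support}
The set $G$ is self-supporting.
\end{lemma}

Put $\gap(H):=\sup\{B_\varphi(\nu)-V_\varphi(\mu^-):\varphi\text{ is a scheme over }H\}$.

\begin{lemma}\label{lem:realize}
If $H$ is self-supporting, then $\gap(H)\le\sup_t\,(F(\mu,t)-F(\nu,t))$, where $t$ ranges over tree observers.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}}
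Lemma~\ref{lem:sound} shows that statement 1 implies statement 2, which clearly implies statement 3.
Each of statements 2 and 3 gives the inequality for all tree observers, the latter by Lemma~\ref{lem:tree}(2).
Then $\gap(G)\le\varepsilon$ by Lemmas~\ref{lem:support} and~\ref{lem:realize}.
In other words, $p=(\mu^-,\varepsilon)$ satisfies $V_\varphi(p)\ge B_\varphi(\nu)$ for all schemes over $G$.
By Lemma~\ref{lem:duality}, $\mu\sqsubseteq_\varepsilon\nu$.
The last assertion follows from Theorem~\ref{thm:source}.
\qed

\medskip
Applying Lemma~\ref{lem:duality} with $\varepsilon=\gap(G)$, and then Lemma~\ref{lem:sound}, we also obtain
\begin{equation}\label{eq:dist}
\dist(\mu,\nu):=\sup_t\,(F(\mu,t)-F(\nu,t))=\gap(G)=\min\{\varepsilon\ge0:\mu\sqsubseteq_\varepsilon\nu\}.
\end{equation}
Here $t$ may range over all observers, over tree observers, or over RCCS observers.

\section{The complexity of the box equivalence}\label{sec:complexity}

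In this section the processes being compared have rational probabilities, while observers remain unrestricted.
A \emph{finite-state} process is one given by a finite pLTS.
It can be written as an RCCS term by inserting an inert probabilistic choice for each non-Dirac target and nesting fixpoints.
By Lemma~\ref{lem:inert} this changes no testing outcome.

\begin{theorem}[Complexity]\label{thm:complexity}
\begin{enumerate}
\item On finite-state processes, $\XBox$ is $\Pi^0_3$-hard for every testing context $\D$.
Both $\PBox$ and $\CBox$ are $\Pi^0_3$-complete.
\item On arbitrary processes, $\PBox$ is $\Pi^1_1$-complete.
Hardness holds already for CCS processes.
\end{enumerate}
\end{theorem}

The three lemmas below are proved in \ref{app:complexity}.

\subsection{Finite-state processes}

Observers contain arbitrary real numbers, so it is not evident that $\PBox$ is arithmetical at all.
The upper bound comes from \eqref{eq:dist} and a compactness argument for self-supporting sets.

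\begin{lemma}\label{lem:upper}
On finite-state processes, $\sqsubseteq_0$ is in $\Pi^0_3$.
\end{lemma}

For the lower bound, consider the following property of an integer polynomial $E(n_1,\dots,n_k)$.
\begin{equation}\label{eq:star}
\text{For each $i\in\mathbb N$, the coordinate $n_2$ is bounded on the zeros of $E$ in $\mathbb N^k$ with $n_1=i$.}\tag{$*$}
\end{equation}
This property is $\Pi^0_3$-hard.
Indeed, finiteness of a recursively enumerable set is $\Sigma^0_2$-complete~\cite{Rogers}.
So any $\Pi^0_3$ statement can be put effectively in the form ``every section of a given recursively enumerable subset of $\mathbb N^2$ is finite''.
By Matiyasevich's theorem~\cite{Mat}, such a subset is effectively a projection of the set of zeros of a polynomial.

For a word $u$ over $\Sigma=\{a_1,\dots,a_k\}$ in which $a_j$ occurs $n_j$ times, put
\[
g(u):=E(n_1,\dots,n_k)^2-1,\qquad h_1(u):=2^{-n_2},\qquad h_2(u):=n_1.
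\]
Thus $g(u)=-1$ at zeros of $E$, and $g(u)\ge0$ otherwise.
Write $g=g_+-g_-$, where $g_+$ and $g_-$ are polynomials with nonnegative coefficients.

Each of $g_+,g_-,h_1,h_2$ is computed by a weighted automaton with nonnegative rational weights.
This is so because constants, letter counts and $2^{-n_2}$ are, and the class is closed under sums and products.
In the manner of Turakainen~\cite{Tur}, take the disjoint union of the four automata and multiply all weights by a small rational $c\in(0,1)$.
Choose $c$ so that the initial vector and the matrices become substochastic and the final weights are at most $1$, and add a sink.
Reading final weights as output probabilities, we obtain a probabilistic automaton that, after $u$, outputs the name of $f\in\{g_+,g_-,h_1,h_2\}$ with probability $\lambda(u)f(u)$, where $\lambda(u):=c^{|u|+2}$.

Let $Q_1,Q_2$ be two copies of this automaton.
Write $\iota_j$ for the initial distribution of $Q_j$, and $\iota_ju$ for its distribution after $u$.
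Give each state of $Q_j$ one transition labeled $\tick$, which draws the output and then moves as follows.
It goes to $\iota_j$ with probability $\frac12$ on output $g_+$, with probability $0$ on output $g_-$, and with probability $\frac14$ otherwise.
On output $h_j$ it goes to a state $L$ with probability $\frac14$.
With the remaining probability it goes to a state $I$.
Hence
\begin{equation}\label{eq:tick}
\iota_ju\ \tr{\tick}\ \tfrac14\big(1+\lambda(u)g(u)\big)\,\iota_j+\tfrac14\lambda(u)h_j(u)\,\delta_L+(\text{the rest})\,\delta_I.
\end{equation}
Table~\ref{tab:gadget} gives the whole pLTS.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
State & $a\in\Sigma$ & $\tick$ & $\round$ & $\win$ & $\tau$\\
\midrule
$U$ & $U$ & $U$ & $U$ & & \\
$I$ & $I$ & $I$ & $I$,\quad $\iota_1$,\quad $\frac12\delta_A+\frac12\iota_2$ & & \\
$A$ & $A$ & $\frac14\delta_A+\frac34\delta_I$ & $W$ & & \\
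$W$ & & & & $\nil$ & \\
$L$ & $L$ & $\frac14\delta_L+\frac34\delta_I$ & $\nil$ & & $I$\\
$q\in Q_j$ & as in $Q_j$ & as above & $\nil$ & & $I$\\
\bottomrule
\end{tabular}
\caption{Targets of the transitions. The state $I$ has three $\round$-transitions.}\label{tab:gadget}
\end{table}

Only the action $\win$ gives $I$ an advantage over $U$.
An adversarial scheduler removes this advantage by driving $I$ to $\nil$.
It can use $Q_1$ safely, or use $Q_2$ at the risk of entering $A$.
When \eqref{eq:star} holds, it succeeds by taking the risk with a very small probability, as in the hide-or-run game discussed in~\cite{AHK}.
When \eqref{eq:star} fails, an observer wins by repeating rounds so that its gains have a divergent sum and its losses in $Q_1$ a convergent one.
That device is familiar from probabilistic B\"uchi automata~\cite{BGB}.

\begin{lemma}\label{lem:lower}
If \eqref{eq:star} holds, then $I\sqsubseteq_0U$.
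Otherwise there is a CCS observer $O$ with $F(I,O)>0=F(U,O)$.
\end{lemma}

\subsection{Arbitrary processes and the power of observers}

For infinite-state processes the argument of Example~\ref{ex:restart} can be iterated along a well-founded tree.

\begin{lemma}\label{lem:wf}
From a nonempty decidable prefix-closed set $Y\subseteq\mathbb N^*$ one can compute CCS processes $I,U$ with the following properties.
If $Y$ has no infinite branch, then $I\sqsubseteq_0U$.
Otherwise $F(I,O)>F(U,O)$ for some RCCS observer $O$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:complexity}}
Given $I$ and $U$, add a new state $P:=\tau.I+\tau.U$.
Then $F(P,t)\le\min\{F(I,t),F(U,t)\}$.
So an observer with $F(I,t)>F(U,t)$ distinguishes $P$ from $I$.
Suppose instead that $I\sqsubseteq_0U$, and change the value of $-F$ at each $(P,t)$ to $-F(I,t)$.
The result is superharmonic, and it lies above $-M$ because $F(I,t)\le M(I,t)\le M(P,t)$.
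By Lemma~\ref{lem:envelope}, $F(P,t)=F(I,t)$ for all $t$.
The lower bounds now follow from Theorem~\ref{thm:source}, Lemmas~\ref{lem:lower} and~\ref{lem:wf}, and the $\Pi^1_1$-completeness of well-foundedness of decidable trees~\cite{Rogers}.

Lemma~\ref{lem:upper} is the upper bound for $\PBox$ in statement 1.
For any process $P$ and RCCS observer $O$ with rational probabilities, $\rightsquigarrow$ restricted to rational steps is recursively enumerable, and such steps determine $M$ and $F$ by \eqref{eq:iteration}.
Hence ``$F(P,O)<q$'' is $\Sigma^0_2$ for rational $q$.
Agreement of two processes on all these statements is therefore $\Pi^0_3$, whether $O$ ranges over rational or over CCS observers.
This covers $\CBox$.
Finally, for a tree observer $t$, the value $F(P,t)$ is uniformly arithmetical in the shapes of $t$.
By \eqref{eq:dist}, $\PBox$ is in $\Pi^1_1$.
\qed

\begin{corollary}\label{cor:observers}
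\begin{enumerate}
\item Some finite-state processes have the same fair characteristic under all finite-state observers but are not related by $\PBox$.
\item Some CCS processes have the same fair characteristic under all RCCS observers with rational probabilities but are not related by $\PBox$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix the transition graph of a finite-state observer.
By Lemma~\ref{lem:envelope}, agreement for all choices of its probabilities is a first-order statement about the reals, hence decidable by Tarski's theorem.
So agreement under all finite-state observers is in $\Pi^0_1$ and cannot be $\Pi^0_3$-hard.
Agreement under rational observers is in $\Pi^0_3$, as just shown, and cannot be $\Pi^1_1$-hard.
\qed
\end{proof}

May testing behaves differently.
Each sequence $x\rightsquigarrow y$ uses finitely many transitions of the observer, and deleting transitions cannot increase $M$.
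So finite-state observers determine $\PDiamond$, which is therefore in $\Pi^0_1$ on finite-state processes.

\section{Conclusion}\label{sec:conclusion}

We have shown that the box equivalence of RCCS is the kernel of a coupled simulation whose coupling is generated by three rules, and that the least slack of such a simulation is the fair testing distance.
The characterization nests a coinductive definition inside an inductive one.
Theorem~\ref{thm:complexity} limits how far this can be simplified: even on finite-state processes, no criterion whose failure always has a finite checkable witness can be both sound and complete.

Two questions remain.
Theorem~\ref{thm:main} concerns the fully probabilistic testing context; for $\CBox$ we have determined the finite-state complexity but have no simulation characterization.
We also do not characterize the power of RCCS observers in the variant of the calculus with capture-avoiding substitution (Remark~\ref{rem:scope}).

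\begin{thebibliography}{99}
\bibitem{DH} R. De Nicola, M. Hennessy, Testing equivalences for processes, Theoret. Comput. Sci. 34 (1984) 83--133.
\bibitem{BRV} E. Brinksma, A. Rensink, W. Vogler, Fair testing, in: CONCUR 1995, LNCS 962, 313--327.
\bibitem{NC} V. Natarajan, R. Cleaveland, Divergence and fair testing, in: ICALP 1995.
\bibitem{RV} A. Rensink, W. Vogler, Fair testing, Inform. and Comput. 205 (2007) 125--198.
\bibitem{PS} J. Parrow, P. Sj\"odin, Multiway synchronization verified with coupled simulation, in: CONCUR 1992.
\bibitem{DGHM08} Y. Deng, R. van Glabbeek, M. Hennessy, C. Morgan, Characterising testing preorders for finite probabilistic processes, Log. Methods Comput. Sci. 4 (4:4) (2008).
\bibitem{DGHM09} Y. Deng, R. van Glabbeek, M. Hennessy, C. Morgan, Testing finitary probabilistic processes, in: CONCUR 2009.
\bibitem{LSV} N. Lynch, R. Segala, F. Vaandrager, Observing branching structure through probabilistic contexts, SIAM J. Comput. 37 (2007).
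\bibitem{CFLW} W. Chen, Y. Fu, H. Long, H. Wu, A unifying approach to probabilistic testing equivalences, arXiv:2507.19886.
\bibitem{DGMZ} Y. Deng, R. van Glabbeek, C. Morgan, C. Zhang, Scalar outcomes suffice for finitary probabilistic testing, in: ESOP 2007.
\bibitem{Fu} Y. Fu, Model independent approach to probabilistic models, Theoret. Comput. Sci. 869 (2021).
\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. USA 39 (1953) 42--47.
\bibitem{BGZ} N. Busi, M. Gabbrielli, G. Zavattaro, Replication vs.\ recursive definitions in channel based calculi, in: ICALP 2003.
\bibitem{ADH} L. Adleman, J. DeMarrais, M.-D. Huang, Quantum computability, SIAM J. Comput. 26 (1997).
\bibitem{GSV} P. Giambiagi, G. Schneider, F. Valencia, On the expressiveness of infinite behavior and name scoping in process calculi, in: FoSSaCS 2004.
\bibitem{Rogers} H. Rogers, Theory of Recursive Functions and Effective Computability, McGraw-Hill, 1967.
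\bibitem{Mat} Y. Matiyasevich, Hilbert's Tenth Problem, MIT Press, 1993.
\bibitem{Tur} P. Turakainen, Generalized automata and stochastic languages, Proc. Amer. Math. Soc. 21 (1969).
\bibitem{AHK} L. de Alfaro, T. Henzinger, O. Kupferman, Concurrent reachability games, Theoret. Comput. Sci. 386 (2007).
\bibitem{BGB} C. Baier, M. Gr\"o\ss er, N. Bertrand, Probabilistic $\omega$-automata, J. ACM 59 (2012).
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:tools}}\label{app:tools}

\paragraph{Proof of Lemma~\ref{lem:envelope}}
The sequence $(h_n)$ increases and targets have finite support, so $h^*$ is superharmonic.
Any superharmonic $g\ge h$ dominates every $h_n$, by induction.
If $x\rightsquigarrow y$, then $h^*(x)\ge h^*(y)\ge h(y)$.
Conversely, $h_n(x)\le\sup\{h(y):x\rightsquigarrow y\}$ by induction on $n$, since $\rightsquigarrow$ is transitive and closed under nonnegative linear combinations.
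\qed

\paragraph{Proof of Lemma~\ref{lem:limit}}
The inequality $h(y)\le h^*(x)$ in (1) and the inequality in (2) hold for the finitely supported pairs that generate the relations.
They pass to the closures by continuity.
The splits of $x$, together with their intermediate measures, form a closed convex set of tuples of mass at most $|x|$.
So the splits form a compact convex set.

It remains to attain the bounds.
Let $H:=(\bigvee_ih_i)^*$, and first let $x$ be finitely supported.
Choose $x\rightsquigarrow x'$ nearly optimal for $\langle\alpha\rangle H\vee g$.
Put the mass of $x'$ at $z$ into $k$ if $g(z)\ge(\langle\alpha\rangle H)(z)$, and into $q$ otherwise.
If $\alpha$ is visible, move $q$ along $\alpha$-transitions that are nearly optimal for $H$.
Continue with silent moves that are nearly optimal for $\bigvee_ih_i$, and assign each resulting state to a $y_i$ for which $h_i$ is largest.
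This attains the bound in (3) up to any prescribed error.

A general $x$ is the limit of a net of finitely supported measures of the same mass: for each finite partition of the states, put the mass of each block on one of its points.
Apply the construction along this net, with errors tending to $0$, and pass to a subnet on which all the measures involved converge.
The relations are closed and both sides of the inequality are continuous, so the limit is the required split.
The maximum in (1) is attained in the same way.
\qed

\paragraph{Proof of Lemma~\ref{lem:inert}}
By K\"onig's lemma, $\widehat z$ has finite support and $\delta_z\rightsquigarrow\widehat z$.
Write $w$ for the other component of the composition.
Let $h$ be bounded with $h(z,w)\le h(\widehat z,w)$, and let $\overline h$ be the envelope of its restriction to the reduced composition.
The function $(z,w)\mapsto\overline h(\widehat z,w)$ is superharmonic in the original composition and lies above $h$.
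So $h^*(z,w)\le\overline h(\widehat z,w)$.

Conversely, $h^*(z,w)\ge h^*(\widehat z,w)$.
Hence the restriction of $h^*$ is superharmonic in the reduced composition and dominates $\overline h$.
Thus $h^*(z,w)=\overline h(\widehat z,w)$.
Apply this to $h=1_\omega$ and then to $h=-M$.
\qed

\paragraph{Proof of Lemma~\ref{lem:tree}}
A register holding $0$ is the process $R_0$ given, through nested fixpoints, by
\begin{align*}
R_0&=\mathit{zero}.R_0+\mathit{inc}.(a)(R_1\mid a.\mathit{ack}.R_0),\\
R_1&=\mathit{dec}.\overline a+\mathit{inc}.(b)(R_2\mid b.\mathit{ack}.R_1),\\
R_2&=\mathit{dec}.\overline b+\mathit{inc}.(a)(R_1\mid a.\mathit{ack}.R_2).
\end{align*}
A machine consists of finitely many registers and a sequential finite-state controller, with all channels between them fresh and localized.
The instructions of the controller are increments $\overline{\mathit{inc}}.C$, tests $\overline{\mathit{zero}}.C+\overline{\mathit{dec}}.\overline{\mathit{ack}}.C'$, and coin tosses $p\tau.C\oplus(1-p)\tau.C'$.
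While it executes these instructions, every state of the machine is inert.

The machine keeps a node number $n$, initially $1$.
It computes a shape for $n$ and enters a control state that has this shape.
If the $i$th branch is taken, it replaces $n$ by $rn+i$, clears its other registers and repeats.
For a computable tree each computation terminates, and Lemma~\ref{lem:inert} removes it.
What remains unfolds to the given tree, and unfolding does not affect \eqref{eq:iteration}.
This proves (1).

For (2), number the shapes $1,\dots,m$, and let $\kappa(n)$ be the shape of node $n$.
Put $b:=4m+1$ and $p:=\sum_{n\ge1}\kappa(n)b^{-n}$.
Then $b^np$ is within $\frac14$ of an integer congruent to $\kappa(n)$ modulo $b$.
Fix $j\ge1$.
At node $n$ the machine tosses the coin $4b^{2n}2^{n+j}$ times and obtains a frequency $\widetilde p$.
It rounds $b^n\widetilde p$ to the nearest integer and takes the residue modulo $b$ as the shape, using shape $1$ if the residue is out of range.
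By Chebyshev's inequality, the result differs from $\kappa(n)$ with probability at most $\eta_n:=2^{-n-j}$.
After the inert states are removed, the machine is the tree in which each node $n$ receives a wrong shape on entry with probability at most $\eta_n$.

Let $h$ and $h'$ be functions on the compositions of $S$ with the true and the noisy tree.
Suppose they take values in a common interval of length $1$ and differ by at most $\delta$ at nodes with the correct shape.
We claim that at such a node $n$ all their iterates \eqref{eq:iteration} differ by at most $\delta+\sum_{i>n}\eta_i$.
This follows by induction on the iterate.
A move of the process alone keeps the node.
A move to a child $n'>n$ contributes at most $\eta_{n'}+\delta+\sum_{i>n'}\eta_i$.

Applied to $1_\omega$, the claim bounds the difference in $M$ by $2^{-j}$.
Applied then to $-M$, it bounds the difference in $F$ by $2\cdot2^{-j}$.
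The error at the root adds at most $2^{-j}$.
Choose $j$ with $3\cdot2^{-j}\le\eta$.
\qed

\section{Proofs for Section~\ref{sec:sim}}\label{app:sim}

\paragraph{Proof of Lemma~\ref{lem:separation}}
Members of $G$ are nonnegative on $\K$.
Let $p=(x,e)\notin\K$.
By (K2), the compact convex set $C:=\{(y,e):x\Rightarrow y\}$ is disjoint from the closed convex cone $\K$.
By the Hahn--Banach separation theorem, some continuous linear functional is nonnegative on $\K$ and has a negative maximum on $C$.
In our topology it has the form $(y,e')\mapsto h(y)+ce'$ with $h$ bounded.
Since $(0,1)\in\K$, we have $c\ge0$.

All slacks in $\K$ are nonnegative, by Lemma~\ref{lem:sound} for $t=\nil$.
So we may increase $c$ slightly and then rescale to $c=1$.
The valuation $h^*\ge h$ is nonnegative on $\K$, and $h^*(p)<0$ by Lemma~\ref{lem:limit}(1).
For small $\eta>0$, the member $h^*+\eta$ of $G$ is still negative at $p$.
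\qed

\paragraph{Proof of Lemma~\ref{lem:duality}}
Let $r\in\{M,B\}$, let $p=(x,e)$, and let $\rho$ have support $\{s_1,\dots,s_n\}$.
We first show that $p$ matches $(\alpha,\rho)$ via $\R_r$ provided that
\begin{equation}\label{eq:hyp}
(V_\psi\triangleright_\alpha v)(p)\ge r_\psi(\rho)\quad\text{for all $v\in G$ and all schemes $\psi$ over $G$.}
\end{equation}
Let $C$ be the compact convex set of tuples $(k,y_1,\dots,y_n)$ such that $(k,\rho(s_1)y_1,\dots,\rho(s_n)y_n)$ is an $\alpha$-split of $x$.
For $v\in G$ and schemes $\varphi_1,\dots,\varphi_n$, consider the continuous affine function
\begin{equation}\label{eq:affine}
e+v(k)+\sum_i\rho(s_i)\big(V_{\varphi_i}(y_i)-r_{\varphi_i}(s_i)\big)
\end{equation}
on $C$.
These functions are closed under midpoints, because $G$ is convex and schemes are closed under $\oplus$.

Let $\psi$ combine $\varphi_1,\dots,\varphi_n$ by nested choices of the form $\tau.\varphi+\tau.\varphi'$.
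Then $V_\psi=(\bigvee_iV_{\varphi_i})^*$ and $r_\psi\ge\bigvee_ir_{\varphi_i}$.
By Lemma~\ref{lem:limit}(3) and \eqref{eq:hyp}, the maximum of \eqref{eq:affine} on $C$ is nonnegative.
By \eqref{eq:minimax}, a single tuple in $C$ makes all the functions \eqref{eq:affine} nonnegative.
For this tuple put
\[
e_i:=\sup_\varphi\big(r_\varphi(s_i)-V_\varphi(y_i)\big),\qquad e_0:=e-\sum_i\rho(s_i)e_i.
\]
Nonnegativity of \eqref{eq:affine} shows that each $e_i$ is finite and that $v(k)+e_0\ge0$ for all $v\in G$.
So $(k,e_0)\in\K$ by Lemma~\ref{lem:separation}, and $s_i\R_r(y_i,e_i)$.
This is the required match.

Now let $s\R_rp$ and $s\tr\alpha\rho$.
For $\varphi=\overline\alpha.\psi+\tau.[v]$ we have $V_\varphi(p)\ge r_\varphi(s)\ge r_\psi(\rho)$, which is \eqref{eq:hyp}.
Thus $\R_r$ is a simulation modulo $\K$.
The last assertion of the lemma follows in the same way, from $B_{\tau.\psi+\tau.[v]}\ge B_\psi$.

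If $s\R_Mp$, the schemes $[v]$ give $p\in\K$ and the scheme $\succs$ gives $\sgn(p)\ge1$.
If $s\R_B(x,e)$, the schemes $[v]$ give $v(x)+e+v(s^+)\ge0$ for all $v\in G$, so $(x+s^+,e)\in\K$.
\qed

\paragraph{Proof of Lemma~\ref{lem:support}}
Let $v=v_0+\eta$, where $v_0$ is nonnegative on $\K$ and $\eta>0$, and let $s\in S$.
For a limit measure $x$ put $e(x):=\sup_\varphi(M_\varphi(s)-V_\varphi(x))$, the supremum over all schemes over $G$.
It is finite, since $M_\varphi\le1$ and $V_\varphi\ge-1$.
We have $s\R_M(x,e(x))$, so $(x+s^-,e(x))\in\K$ by Lemma~\ref{lem:duality} and (K3).
Applying $v_0$ gives
\[
\inf_\varphi\big(V_\varphi(x)-v_0(x)-M_\varphi(s)\big)\le v_0(s^-)\quad\text{for all }x.
\]
Choose $N>0$ with $N\eta\ge1+v(s^-)$.
By \eqref{eq:minimax} on $\{x:|x|\le N\}$, and because $v_0(s^-)<v(s^-)$, a single scheme $\varphi$ satisfies
\[
V_\varphi(x)-v_0(x)-M_\varphi(s)\le v(s^-)\quad\text{whenever }|x|\le N.
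\]
Taking $x=0$ gives $M_\varphi(s)\ge-v(s^-)$.
Taking $x=N\delta_z$ gives $V_\varphi(z)-v_0(z)\le(1+v(s^-))/N\le\eta$.
So $V_\varphi\le v$.
\qed

\paragraph{Proof of Lemma~\ref{lem:realize}}
For $v\in H$ and $s\in S$ choose a supporting scheme $\varphi_{v,s}$.
Let $s_0,s_1,\dots$ list every state of $S$ infinitely often.
Read schemes as observers, identifying each hole $[v]$ with the state $[v]_0$, where
\[
[v]_j:=\tau.\varphi_{v,s_j}+\tau.[v]_{j+1}.
\]
The states reachable from a scheme form a countable pLTS $T$, which unfolds to a tree.
Put $V_{[v]_j}:=v$.
The function $(z,t)\mapsto V_t(z)$ is superharmonic on $Z\mid T$.
For moves of $z$ alone, this holds because each $V_t$ is a valuation.
For moves from $[v]_j$ it holds because $V_{\varphi_{v,s}}\le v$.
For all other moves it follows from Table~\ref{tab:schemes}.

We will twice use the following fact.
If $f$ is bounded and superharmonic on $S\mid T$, then
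\begin{equation}\label{eq:induct}
f(\cdot,\varphi\oplus\psi)\ge\tfrac12\big(f(\cdot,\varphi)+f(\cdot,\psi)\big),\qquad
f(\cdot,\overline\alpha.\varphi+\tau.\psi)\ge f(\cdot,\varphi)\triangleright_\alpha f(\cdot,\psi).
\end{equation}
The rest of the proof has four steps.
\begin{enumerate}
\item $M(s,t)\le V_t(s^+)$.
The right side is superharmonic, nonnegative, and equal to $1$ at $\succs$, the only successful state.
\item $M(s,t)\ge-V_t(s^-)$.
By \eqref{eq:induct} and induction on $\varphi$, we have $M(s,\varphi)\ge M_\varphi(s)$.
Each $[v]_j$ reaches $\varphi_{v,s}$ silently, so $M(s,[v]_j)\ge-v(s^-)$.
For schemes we use induction again.
The cases $\succs$ and $\oplus$ are immediate.
For $t=\overline\alpha.\varphi+\tau.\psi$ we have $M(s,t)\ge M(s,\psi)\ge-V_\psi(s^-)\ge-V_t(s^-)$.
\item $F(s,t)\ge-V_t(s^-)$.
By step 2, $(s,t)\mapsto V_t(s^-)$ is a superharmonic function above $-M$.
So it lies above $(-M)^*=-F$.
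\item $-F(s,\varphi)\ge B_\varphi(s)$.
Both sides are $-1$ for $\succs$.
For a hole, $-F(s,[v])\ge-M(s,[v])\ge-v(s^+)$ by step 1.
The other cases follow from \eqref{eq:induct} for $f=-F$.
\end{enumerate}
Steps 3 and 4 give $F(\mu,\varphi)-F(\nu,\varphi)\ge B_\varphi(\nu)-V_\varphi(\mu^-)$.
\qed

\section{Proofs for Section~\ref{sec:complexity}}\label{app:complexity}

\paragraph{Proof of Lemma~\ref{lem:upper}}
On a finite rational pLTS, the envelope of a rational function solves a rational linear program.
It is therefore rational and computable.
Let $H_0$ be the set of rational valuations that take values in $[-1,1]$ and are nonnegative on $S^+$.
Let $H_{n+1}$ be the set of members of $H_0$ supported by $H_n$.
These sets decrease and are uniformly recursively enumerable.
We show that
\begin{equation}\label{eq:inf}
\dist(\mu,\nu)=\inf_n\gap(H_n).
\end{equation}

Every $v=v_0+\eta\in G$ lies above a rational member of $G$: take $h^*$ for a rational $h$ with $v_0+\eta/2\le h\le v$.
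Let $H:=\{v\wedge1:v\in G\text{ is rational}\}$, a subset of $H_0$.
In a scheme over $G$, replace each hole by a member of $H$ below it.
Then $V_\varphi$ does not increase and becomes at most $1$, while $M_\varphi\ge0$ is unchanged and $B_\varphi$ does not decrease.
Hence $H$ is self-supporting and $\gap(H)\ge\gap(G)$.
By induction $H\subseteq H_n$ for all $n$.
So $\gap(H_n)\ge\dist(\mu,\nu)$ by \eqref{eq:dist}.

For the converse, let $H_\infty$ be the intersection of the closures of the $H_n$, and put $H':=\{v+\eta:v\in H_\infty,\ \eta>0\}$.
Fix $\delta>0$.
By compactness there is an $n$ such that every $w\in H_n$ is within $\delta$ of some $w'\in H_\infty$ in the maximum norm.
Replacing each hole $w$ by $w'+\delta$ turns a scheme $\varphi$ over $H_n$ into a scheme $\varphi'$ over $H'$.
The operations in Table~\ref{tab:schemes} are nonexpansive.
So $V_\varphi$ and $B_\varphi$ change by at most $2\delta$, and $M_\varphi$ does not change.
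In particular, $\gap(H_n)\le\gap(H')+4\delta$.

Given $v\in H_\infty$ and $s\in S$, choose $w\in H_{n+1}$ within $\delta$ of $v$, and a scheme $\varphi$ over $H_n$ that supports $w$ at $s$.
Then $V_{\varphi'}\le v+3\delta$ and $M_{\varphi'}(s)\ge-v(s^-)-\delta$.
So $H'$ supports $v+3\delta$.
As $\delta$ was arbitrary, $H'$ is self-supporting, and $\gap(H')\le\dist(\mu,\nu)$ by Lemma~\ref{lem:realize}.
This proves \eqref{eq:inf}.

Thus $\mu\sqsubseteq_0\nu$ holds if and only if for every $j\ge1$ there is an $n$ such that all schemes $\varphi$ over $H_n$ satisfy $B_\varphi(\nu)-V_\varphi(\mu^-)\le1/j$.
This is a $\Pi^0_3$ condition.
\qed

\paragraph{Proof of Lemma~\ref{lem:lower}}
\emph{Suppose that \eqref{eq:star} holds.}
The state $I$ follows every move of $U$ by a self-loop.
By Corollary~\ref{cor:coupled}, it suffices to show that the price $d:=\pi(I)$ is $0$.
Suppose $d>0$.
We have $\pi(\nil)=0$, and by (K2) the price is at most $d$ on $L$ and on $Q_1\cup Q_2$.

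Choose an integer $K>1/d^2$.
By \eqref{eq:star} there is a $J\ge0$ such that every zero of $E$ with $n_1<K$ has $n_2\le J$.
Put
\[
\eta:=\frac{2^{-J}}{4K},\qquad N:=\frac1{d\eta K},\qquad \langle\theta\rangle:=\big(N\theta^-+(N+1)U^+,\ N(d+\eta)\big).
\]
The map $\theta\mapsto\langle\theta\rangle$ respects convex combinations.
For $\beta\in[0,1]$ and $u\in\Sigma^*$ define
\[
\theta_{\beta,u}:=\eta\,\delta_A+\beta\big(\tfrac14\,\iota_1u+\eta\,\iota_2u\big)+(1-\beta)\eta K\,\delta_L+(\text{the rest})\,\delta_I.
\]
This is a distribution, since $\eta\le\eta K\le\frac14$.
We write $\theta_\beta$ when $u$ is empty.

Let $\R$ relate $A$ to every $\langle\theta_{\beta,u}\rangle$, and each state in $\{I,L,\nil\}\cup Q_1\cup Q_2$ to $\langle\delta_I\rangle$.
All these distributions have price at most $d+\eta$.
So the positions are in $\K$ by \eqref{eq:price}, and $\sgn$ is at least $1$ on them.
We check the moves, in each of which $U^+$ follows by a self-loop.
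\begin{itemize}
\item The move $I\tr\round\frac12\delta_A+\frac12\iota_2$ is matched by $\delta_I\tr\round\frac12\theta_1+\frac12\delta_I$, which is a convex combination of the three $\round$-transitions of $I$.
Every other move of a state related to $\langle\delta_I\rangle$ is matched by staying in $I$.
\item The move $A\tr a\delta_A$ is matched by $\theta_{\beta,u}\tr a\theta_{\beta,ua}$.
\item Consider $A\tr\tick\frac14\delta_A+\frac34\delta_I$, and omit the argument $u$ of $\lambda,g,h_1,h_2$.
By \eqref{eq:tick}, $\theta_{\beta,u}$ moves to a distribution whose part outside $I$ is one quarter of
\[
\eta\,\delta_A+\beta(1+\lambda g)\big(\tfrac14\iota_1+\eta\iota_2\big)+\Big((1-\beta)\eta K+\beta\lambda\big(\tfrac14h_1+\eta h_2\big)\Big)\delta_L.
\]
If $g\ge0$, put $\beta':=\beta$.
If $g=-1$, put $\beta':=\beta(1-\lambda)$.
In the latter case $h_2\ge K$ or $h_1\ge2^{-J}$, so $\frac14h_1+\eta h_2\ge\eta K$.
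In both cases the displayed measure dominates the part of $\theta_{\beta'}$ outside $I$, with equality at $A$.
The surplus moves silently to $I$, which gives $\frac14\theta_{\beta'}+\frac34\delta_I$.
\item The move $A\tr\round\delta_W$ is answered with the self-loop of $I$.
The resulting distribution $\theta'$ has mass $\eta$ on $W$, mass $\beta(\frac14+\eta)+(1-\beta)\eta K\ge\eta K$ on $\nil$, and the rest on $I$.
So $N\pi(\theta')\le N\eta+Nd(1-\eta K)=N(d+\eta)-1$.
By \eqref{eq:price}, $\langle\theta'\rangle$ is spare.
\end{itemize}
Hence $\R$ is a probe.
Rule (K3) for $I\R\langle\delta_I\rangle$ gives $(N+1)d\le N(d+\eta)$.
That is, $d\le N\eta=1/(dK)$, contrary to the choice of $K$.

\emph{Suppose that \eqref{eq:star} fails for $i$.}
For each $n\ge1$, search for a word $u_n$ with $g(u_n)=-1$, $h_2(u_n)=i$ and $h_1(u_n)\le2^{-n-2}$.
Then find $r_n\ge1$ with $(1-\lambda(u_n))^{r_n}\le2^{-n-2}$.
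A \emph{round of type $n$} is the word $\round\,(u_n\,\tick)^{r_n}$.
The observer $O$ offers, letter by letter, the complement of the infinite word that consists of $4^{r_n}$ rounds of type $n$ for $n=1,2,\dots$.
At each point it also offers $\overline\win.\succs$.
By Lemma~\ref{lem:tree}(1), we may take $O$ to be a CCS observer.
Clearly $F(U,O)=0$.

Consider a round of type $n$, together with the letter $\round$ that follows it.
Write $r=r_n$ and $\lambda=\lambda(u_n)$.
From $A$ the process reaches $W$ with probability $4^{-r}$, and otherwise returns to $I$.
From $\iota_j$, by \eqref{eq:tick}, it reaches $\nil$ with probability at most
\[
4^{-r}\Big((1-\lambda)^r+\sum_{m<r}(1-\lambda)^m\lambda\,h_j(u_n)\Big)\ \le\ 4^{-r}\big((1-\lambda)^r+h_j(u_n)\big),
\]
since silent moves to $I$ can only lower this probability.
The bound is at most $4^{-r}2^{-n-1}$ for $j=1$, and at most $4^{-r}(1+i)$ for $j=2$.

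Let $\delta_I\times\delta_O\rightsquigarrow y$.
Regard this as a finite randomized schedule.
Continue it forever by following the observer's word and choosing $\frac12\delta_A+\frac12\iota_2$ at every opportunity.
Stop a run when it reaches $W$ or $\nil$, and let $p_W$ and $p_\nil$ be the probabilities of these two events.
The numbers $4^{-r}$, summed over all rounds, diverge, so $p_W+p_\nil=1$.

Rounds entered through $\iota_1$ contribute at most $\sum_{n\ge1}2^{-n-1}=\frac12$ to $p_\nil$.
A round entered through $\frac12\delta_A+\frac12\iota_2$ contributes at most $1+i$ times as much to $p_\nil$ as to $p_W$.
Hence $p_\nil\le\frac12+(1+i)p_W$, and so $p_W\ge1/(4+2i)$.
From $W$ success is one step away, so $M(y)\ge1/(4+2i)$.
Since $y$ was arbitrary, $F(I,O)\ge1/(4+2i)>0$.
\qed

\paragraph{Proof of Lemma~\ref{lem:wf}}
Let $U:=\mu X.(a.X+b.X)$.
For $\sigma\in Y$ and $n\in\mathbb N$ define
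\[
I_{\sigma,n}:=\begin{cases}
a.I_{\sigma,n+1}+b.I_{\sigma n,0}+b.\win & \text{if }\sigma n\in Y,\\
a.I_{\sigma,n+1}+b.U & \text{otherwise.}
\end{cases}
\]
Let $I$ be $I_{\sigma,0}$ for the empty sequence $\sigma$.
By Lemma~\ref{lem:tree}(1), $I$ can be replaced effectively by a CCS term.

Suppose $Y$ has an infinite branch $n_1n_2\cdots$.
Let $t$ offer the complement of $a^{n_1}b\,a^{n_2}b\cdots$, together with $\overline\win.\succs$ at each point.
Then $F(I,t)=1$ and $F(U,t)=0$.
Lemma~\ref{lem:tree}(2) gives the required RCCS observer.

Suppose $Y$ has no infinite branch.
We show by well-founded induction on $\sigma$ that $d:=\sup_n\pi(I_{\sigma,n})$ is $0$.
If $d>0$, put $N:=1/d$ and relate each $I_{\sigma,n}$ to $(NI_{\sigma,n}^-+(N+1)U^+,1)$.
These positions are in $\K$ by \eqref{eq:price}.
An $a$-move is copied.
A $b$-move is answered by moving to $I_{\sigma n,0}$ or to $U$.
Both have price $0$, so the position becomes spare.
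Rule (K3) gives $(N+1)\pi(I_{\sigma,n})\le1$ for all $n$.
Hence $(N+1)d\le Nd$, a contradiction.

Relating $U$ to $\delta_U$ and to every $\delta_{I_{\sigma,n}}$ now gives $I\sqsubseteq_0U$ by Corollary~\ref{cor:coupled}.
\qed

\end{document}
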